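# Convergence in the combined homogenization and shallow water limit of water waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Craig, Lannes and Sulem for periodic seabeds, and Gloria and Lee for general ones, showed that a two-scale ansatz is consistent with the water waves equations over a rapidly oscillating bottom. We compare this ansatz with exact solutions, in horizontal dimensions one and two. Let $\mu$ be the shallowness parameter. Under the non-resonance condition of these authors, we improve the consistency rate from $\mu^{3/8}$ to $\mu^{1/2}$ and prove that exact solutions remain within $O(\mu^{1/2})$ of the ansatz for as long as they exist. If sums of two bottom frequencies are also non-resonant, we prove that the exact solution exists on the whole time interval and that the error is $O(\mu)$. An example shows that this last conclusion fails without the second condition.

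## 1. Introduction and main results

### 1.1. General setting

Over a flat or slowly varying seabed, solutions of the water waves equations converge to solutions of the shallow water equations as the shallowness parameter $\mu$ tends to zero [AL, Ig, La]. Craig, Lannes and Sulem [CLS] studied a seabed with periodic ripples whose wavelength is comparable to the depth. They built a two-scale ansatz and proved that, away from resonances, it solves the equations up to a small residual. Gloria and Lee [GL] removed the periodicity assumption. Their residuals are $O(\mu^{3/8})$ in $L^2$ for the kinematic equation and $O(\mu^{3/4})$ in $H^{1/2}$ for the Bernoulli equation.

Neither result concerns exact solutions, and [GL] single out the passage from consistency to convergence as a major open problem. The available stability estimates depend on high norms of the bottom, which diverge in this regime. Recent work on topography treats other regimes: Paulsen [Pa] justifies the shallow water limit of the linear equations over a step, and Fradin and Melinand [FM] study large-time existence over bathymetry of large amplitude. To our knowledge, the theorems below are the first convergence results in the regime of [CLS, GL], even for a sinusoidal bottom.

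### 1.2. Formulation of the problem

Let $d\in\{1,2\}$. The fluid occupies
$$\Omega(t)=\{(x,z)\in\mathbb R^{d+1}:-1+\sqrt\mu\,b(x/\sqrt\mu)<z<\zeta(t,x)\}.$$
Let $\Phi$ solve $(\mu\Delta_x+\partial_z^2)\Phi=0$ in $\Omega(t)$, with trace $\psi$ on the surface and zero conormal derivative on the bottom. Set $G_\mu\psi=(\partial_z\Phi-\mu\nabla\zeta\cdot\nabla_x\Phi)|_{z=\zeta}$. The water waves system is
$$
\begin{cases}
\partial_t\zeta-\frac1\mu G_\mu\psi=0,\\[2pt]
\partial_t\psi+\zeta+\frac12|\nabla\psi|^2-\mu\dfrac{(\frac1\mu G_\mu\psi+\nabla\zeta\cdot\nabla\psi)^2}{2(1+\mu|\nabla\zeta|^2)}=0 .
\end{cases}\tag{1.1}
$$
A *solution* on $[0,T']$ is a pair in $C([0,T'];H^\infty(\mathbb R^d))$ that satisfies (1.1) and whose depth has a positive lower bound. No uniformity in $\mu$ is part of this definition.

With $V_0=\nabla\psi_0$ and $h_0=1+\zeta_0$, the limit system is
$$\partial_t\zeta_0+\nabla\cdot(h_0V_0)=0,\qquad \partial_t\psi_0+\zeta_0+\tfrac12|V_0|^2=0.\tag{1.2}$$

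### 1.3. Main results

Set $\Xi=\operatorname{supp}\hat b$ and
$$\sigma(\xi,h)=\sqrt{|\xi|\tanh(h|\xi|)},\qquad \mathcal D(\xi,V,h)=\sigma(\xi,h)^2-(V\cdot\xi)^2 .$$

**Assumptions 1.1.** The bottom $b\in W^{1,\infty}(\mathbb R^d)$ satisfies $0\notin\Xi$. The pair $(\zeta_0,\psi_0)\in C([0,T];H^\infty)$ is a nonzero solution of (1.2) with $h_0\ge\alpha_0>0$. Finally,
$$\mathcal D(\xi,V_0(t,x),h_0(t,x))\neq0\quad\text{for all }\xi\in\Xi\text{ and }(t,x)\in[0,T]\times\mathbb R^d.\tag{NR1}$$

These follow from the hypotheses of the main theorem of [GL], where we read "smooth and decaying at infinity" as $H^\infty$. We exclude the state of rest because it solves (1.1) exactly. Our second condition is:
$$\exists\kappa>0:\quad\mathcal D(\xi,V_0,h_0)\ge\kappa\,\sigma(\xi,h_0)^2\quad\text{on }[0,T]\times\mathbb R^d,\text{ for all }\xi\in\Xi+\Xi .\tag{NR2}$$

Write $D=-i\nabla_y$ and $\partial_V=V_0(t,x)\cdot\nabla_y$. The correctors of [CLS, GL] are
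$$\psi_c=-\mathcal D(D,V_0,h_0)^{-1}\operatorname{sech}(h_0|D|)\,\partial_Vb,\qquad\zeta_c=-\partial_V\psi_c .$$
We extend $\psi_c$ to the fluid by
$$\varphi=\frac{\cosh((z+1)|D|)}{\cosh(h_0|D|)}\psi_c+\frac{\sinh((z-\zeta_0)|D|)}{|D|\cosh(h_0|D|)}\partial_Vb,\qquad
\Phi_1=\varphi+\tfrac12\big(h_0^2-(z+1)^2\big)\Delta\psi_0 .$$
Section 2.1 gives a meaning to these formulas. Let $z_1=\sup\zeta_0+2$, and fix a smooth function $\chi$ equal to $1$ on $(-\infty,z_1]$ and to $0$ on $[z_1+1,\infty)$. With $y=x/\sqrt\mu$, the ansatz is
$$\zeta^{2s}=\zeta_0+\sqrt\mu\,\zeta_c,\qquad\psi^{2s}=\psi_0+\mu\psi_c,\qquad\Phi^{2s}=\psi_0+\mu\chi(z)\Phi_1 .$$
We measure the distance from a solution to the ansatz in the energy norm,
$$\mathcal E_\mu(t)=\|\zeta-\zeta^{2s}\|_{L^2(\mathbb R^d)}+\big\|(\nabla_x,\mu^{-1/2}\partial_z)(\Phi-\Phi^{2s})\big\|_{L^2(\Omega(t))},$$
and in the norms $\|f\|_{H^m_\mu}^2=\sum_{|\alpha|\le m}\mu^{|\alpha|}\|\partial^\alpha f\|_{L^2}^2$.

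**Theorem 1.2.** *Under Assumptions 1.1, there are $C,\mu_0>0$ such that the following holds for $\mu\le\mu_0$.*

*(i) The residual $E^1_\mu$ of $(\zeta^{2s},\psi^{2s})$ in the first equation of (1.1) satisfies $\sup_{[0,T]}\|E^1_\mu\|_{L^2}\le C\mu^{1/2}$.*

*(ii) Every solution of (1.1) on an interval $[0,T']\subset[0,T]$ satisfies*
$$\sup_{[0,T']}\mathcal E_\mu\le C\big(\mathcal E_\mu(0)+\mu^{1/2}\big).$$
*If (NR2) holds, $\mu^{1/2}$ can be replaced by $\mu$ in (ii).*

Our main result adds existence on all of $[0,T]$.

**Theorem 1.3.** *Suppose that Assumptions 1.1 and (NR2) hold. Let $(\zeta^{\rm in}_\mu,\psi^{\rm in}_\mu)\in H^\infty$ be the ansatz at $t=0$ or, more generally, let it satisfy*
$$\big\|\big(\zeta^{\rm in}_\mu-\zeta^{2s}(0),\ \nabla\psi^{\rm in}_\mu-\nabla\psi^{2s}(0)\big)\big\|_{H^m_\mu}\le C_m\,\mu\quad\text{for all }m.\tag{1.3}$$
*Then, for $\mu$ small enough, (1.1) has a unique solution on $[0,T]$ with these data, and*
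$$\sup_{[0,T]}\mathcal E_\mu\le C\mu .$$
*Moreover, for every $m\in\mathbb N$ and $\delta>0$, and for $\mu$ small enough in terms of $m$ and $\delta$,*
$$\sup_{[0,T]}\big\|(\zeta-\zeta^{2s},\ \nabla\psi-\nabla\psi^{2s})\big\|_{H^m_\mu}\le C_{m,\delta}\,\mu^{1-\delta}.$$

The correctors enter these norms at order $\mu^{1/2}$, so Theorem 1.3 justifies the correctors as well as the limit system. Such a statement is false under the hypotheses of [GL] alone.

**Theorem 1.4.** *Let $b(y)=\cos y_1$. There are $T,c>0$ and a solution of (1.2) satisfying Assumptions 1.1 with the following property. For $\mu$ small enough, every solution of (1.1) on $[0,T]$, whatever its initial data, satisfies $\sup_{[0,T]}\mathcal E_\mu\ge c\,\mu^{1/2}$.*

Two questions remain open. When (NR2) fails, we do not prove that solutions exist up to time $T$. When (NR1) fails, we prove nothing.

### 1.4. Discussion of the non-resonance conditions and examples

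Lemma 2.1 shows that (NR1) forces $\Xi$ to be bounded. A non-resonant bottom is therefore smooth, although it is only assumed to be Lipschitz.

The proof of that lemma also shows that (NR2) is equivalent to $\mathcal D\ne0$ on $(\Xi+\Xi)\setminus\{0\}$ in two cases. The first is that of periodic $b$, where $0$ is isolated in $\Xi+\Xi$. The second is that of subcritical flows, $|V_0|^2<h_0$, where the inequality in (NR2) holds automatically near $\xi=0$.

Suppose that $\Xi\subset\{0<|\xi|\le R_*\}$. Since $\tanh(\alpha_0\varrho)/\varrho$ decreases in $\varrho$, both conditions hold if
$$\sup|V_0|^2<\frac{\tanh(2\alpha_0R_*)}{2R_*}.$$
This is the Froude-type condition of [GL] with $2R_*$ in place of $R_*$. It lowers the admissible speed by a factor of at most $\sqrt2$. Under it, Theorem 1.3 applies to every realization of the random topographies considered there.

Resonances beyond the linear one are familiar from formal studies of flow over rippled beds, see for instance [Me, LY].

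### 1.5. Outline of the article

Set $\varepsilon=\sqrt\mu$. In the variables $(\tau,y)=(t,x)/\varepsilon$, the bottom is uniformly smooth, the gradients of the expected flow are $O(\varepsilon)$, and the time to reach is $T/\varepsilon$.

Section 2 constructs a second-order approximate solution. Section 3 proves Theorem 1.2 by the relative energy method [Da]. There the pressure measures the distance between two surfaces, as in the distance functional of Ifrim, Pineau, Tataru and Taylor [IPTT]. Our version needs no bound on the exact solution.

Section 4 bounds high derivatives of the exact solution with a growth rate that involves only its gradients. It uses Alinhac's good unknown [Al], as in [La, Fr].

Section 5 proves Theorem 1.3 by interpolating between these two estimates. For $d=2$ the resulting bound just fails to close the argument, and we gain the missing power of $\varepsilon$ from dispersion on short time intervals. This device comes from [BC, BGT]. For Strichartz estimates combined with energy estimates for water waves, see [ABZ2, Zh]. Section 6 proves Theorem 1.4.

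### Notation

From now on we work in the variables $(\tau,y,z)$, and $\varepsilon$ is small. Implicit constants do not depend on $\varepsilon$.

- We set $\beta=-1+\varepsilon b$, $\phi=\Phi/\varepsilon$, $\phi^{2s}=\Phi^{2s}/\varepsilon$ and $\Psi=\psi/\varepsilon$. Thus $\nabla_y\Psi=\nabla_x\psi$, and $\|\cdot\|_{H^m_\mu}=\varepsilon^{d/2}\|\cdot\|_{H^m(dy)}$.
- The operators $\nabla$ and $\Delta$ act in $(y,z)$. We write $u=(u_h,u_z)=\nabla\phi$ and $D_u=\partial_\tau+u\cdot\nabla$. An underline denotes the trace on the surface.
- The upward normals are $n=(-\nabla\zeta,1)$ and $n_b=(-\nabla\beta,1)$.
- We write $f=O_\infty(\varepsilon^k)$ if $f$ and each of its derivatives in $(\tau,y,z)$ is $\lesssim\varepsilon^k$ on $[0,T/\varepsilon]\times\{z\ge-2\}$.
- We write $f=O_2(\varepsilon^k)$ if, for $g$ equal to $f$ or to any such derivative, $\sup_{-2\le z\le z_1}|g|$ is $\lesssim\varepsilon^{k-d/2}$ in $L^2(dy)$ and $\lesssim\varepsilon^k|\log\varepsilon|$ in $L^\infty$, uniformly in $\tau$.

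With $p=-\partial_\tau\phi-\frac12|u|^2$ and the pressure $P=p-z$, system (1.1) reads
$$
\begin{gathered}
D_uu+\nabla p=0,\quad\nabla\cdot u=0\quad\text{in }\Omega=\{\beta<z<\zeta\},\\
u\cdot n_b|_{z=\beta}=0,\qquad\partial_\tau\zeta=\underline u\cdot n,\qquad\underline P=0.
\end{gathered}\tag{1.4}
$$

## 2. Construction of the approximate solution

### 2.1. Non-resonant bottoms and profiles

**Lemma 2.1.** *Under Assumptions 1.1, $\Xi$ is compact, and there is $\kappa>0$ such that $\mathcal D(\xi,V_0,h_0)\ge\kappa\sigma(\xi,h_0)^2$ for all $\xi\in\Xi$ and all $(t,x)$.*

*Proof.* Fix $\xi\in\Xi$ and $t$. The continuous function $x\mapsto\mathcal D(\xi,V_0,h_0)$ does not vanish and tends to $\sigma(\xi,1)^2>0$ at infinity. It is therefore positive, so $(V_0\cdot\xi)^2\le|\xi|$.

The values of $V_0$ span $\mathbb R^d$. Otherwise $e\cdot\nabla\psi_0\equiv0$ for some $e\neq0$, which forces $\psi_0\equiv0$ and then $\zeta_0\equiv0$. Summing the inequality over $d$ independent values gives $|\xi|^2\lesssim|\xi|$, so $\Xi$ is bounded.

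Finally, the values of $(V_0,h_0)$ together with $(0,1)$ form a compact set. On its product with $\Xi$, the function $\mathcal D/\sigma^2$ is continuous and positive. ∎

By Bernstein's inequality, all derivatives of $b$ are bounded. When (NR2) holds, we use the same $\kappa$ there and in Lemma 2.1. Choose $\iota\in C^\infty(\mathbb R)$ with $\iota(s)=1/s$ for $s\ge\kappa/2$, and set
$$\mathfrak m(\xi,V,h)=\sigma^{-2}\,\iota(\mathcal D/\sigma^2).$$
This symbol is smooth for $\xi\neq0$ and $h>0$. For bounded $\xi$, and locally uniformly in $(V,h)$,
$$|\partial_\xi^\gamma\partial_{V,h}^{\gamma'}\mathfrak m|\lesssim|\xi|^{-2-|\gamma|}.\tag{2.1}$$
For each $(t,x)$ it equals $1/\mathcal D$ near $\Xi$, and also near $(\Xi+\Xi)\setminus\{0\}$ under (NR2). The operator $\mathcal D^{-1}$ in the definition of $\psi_c$ is $\mathfrak m(D)$.

A *profile* is a finite sum of terms
$$a(t,x)\,g(V_0(t,x),h_0(t,x),z;y).$$
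Here $a\in C^\infty([0,T];H^\infty)$, the map $(V,h,z)\mapsto g\in L^\infty(\mathbb R^d_y)$ is smooth on $\{h>0\}$, and the Fourier transform of $g$ in $y$ is supported in a fixed compact set, which we call the spectrum.

Profiles are stable under differentiation, products, multiplication by $b$, integration in $z$, and evaluation at $z=-1$ or $z=\zeta_0$. They are also stable under multipliers that are smooth in $(\xi,V,h,z)$ near the spectrum, since these act by convolution with Schwartz kernels. In particular $\psi_c$, $\zeta_c$, $\varphi$ and $\Phi_1$ are profiles.

Functions of $(t,x,y,z)$ are evaluated at $(t,x)=(\varepsilon\tau,\varepsilon y)$ whenever we measure their size. A profile $f$ then satisfies $f=O_2(1)$ and $\chi f=O_\infty(1)$. On such functions, $\nabla_y$, $\nabla_{y,z}$, $\Delta_y$ and $\Delta_{y,z}$ denote derivatives at fixed $x$.

### 2.2. The approximate solution

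Given $\phi_a$ and $\zeta_a$, set $p_a=-\partial_\tau\phi_a-\frac12|\nabla\phi_a|^2$, $P_a=p_a-z$, $\Psi_a=\phi_a|_{z=\zeta_a}$ and $n_a=(-\nabla\zeta_a,1)$.

**Proposition 2.2.** *Let $k=1$, or let $k=2$ and assume (NR2). There are smooth functions $\phi_a$ and $\zeta_a$, with $\phi_a=\phi^{2s}$ if $k=1$, such that:*

*(a) $\phi_a-\varepsilon^{-1}\psi_0$ vanishes for $z\ge z_1+1$. This function and $\zeta_a-\zeta_0$ are both $O_\infty(\varepsilon)$ and $O_2(\varepsilon)$. The functions $\nabla(\phi_a-\phi^{2s})$, $\zeta_a-\zeta^{2s}$ and $\nabla(\Psi_a-\varepsilon^{-1}\psi^{2s})$ are $O_2(\varepsilon^2)$.*

*(b) $P_a=0$ on $\{z=\zeta_a\}$.*

*(c) The residuals*
$$R_1=\Delta\phi_a,\qquad R_2=n_b\cdot\nabla\phi_a|_{z=\beta},\qquad R_3=\partial_\tau\zeta_a-n_a\cdot\nabla\phi_a|_{z=\zeta_a}$$
*are $O_2(\varepsilon^{k+1})$.*

*Proof.* We take
$$\phi_a=\varepsilon^{-1}\psi_0+\chi(z)(\varepsilon\Phi_1+\varepsilon^2\Phi_2),$$
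where $\Phi_2(t,x,y,z)$ may depend on $\varepsilon$. Call $\Phi_2$ *admissible* if every $\Phi'=\partial_{t,x}^\alpha\Phi_2$ satisfies
$$\varepsilon\chi\Phi'=O_\infty(1),\qquad\varepsilon\Phi'=O_2(1),\qquad\nabla_{y,z}\Phi'=O_2(1).\tag{2.2}$$
Profiles are admissible. Steps 1 and 2 apply to any admissible $\Phi_2$.

*Step 1. Proof of (a) and (b).* The claims on $\phi_a$ follow from (2.2). By (1.2),
$$p_a=\zeta_0+O_\infty(\varepsilon),\qquad p_a=\zeta_0-\varepsilon\partial_V\varphi+O_2(\varepsilon^2).\tag{2.3}$$
Thus $\partial_zP_a=-1+O_\infty(\varepsilon)$, and the equation $\zeta_a=p_a|_{z=\zeta_a}$ defines a unique function $\zeta_a=O_\infty(1)$. Substituting $z=\zeta_a$ preserves the classes $O_\infty$ and $O_2$. The claims on $\zeta_a$ and $\Psi_a$ follow from (2.3) and from $\varphi=\Phi_1=\psi_c$ at $z=\zeta_0$.

*Step 2. Expansion of the residuals.* By construction,
$$\Delta_{y,z}\varphi=0,\qquad\partial_z\varphi|_{z=-1}=\partial_Vb,\qquad(\partial_z+\partial_V^2)\varphi|_{z=\zeta_0}=0.\tag{2.4}$$
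The first two identities cancel the terms of order $\varepsilon$ in $R_1$ and $R_2$. We expand $R_2$ about $z=-1$ and use $\partial_z^2\Phi_1=-\Delta\psi_0-\Delta_y\varphi$. This gives
$$R_1=\varepsilon^2(\Delta_{y,z}\Phi_2-f_1)+O_2(\varepsilon^3),\qquad R_2=\varepsilon^2(\partial_z\Phi_2|_{z=-1}-f_2)+O_2(\varepsilon^3),\tag{2.5}$$
with
$$f_1=-2\nabla_x\cdot\nabla_y\varphi,\qquad f_2=b\,\Delta\psi_0+\nabla_y\cdot(b\nabla_y\varphi)|_{z=-1}.$$
Here and below, $\Delta\psi_0$ is the Laplacian in $x$.

For $R_3$, set $\mathbf u=(1,\nabla\phi_a)$ and
$$Q=-(\partial_\tau+\nabla\phi_a\cdot\nabla)P_a=\nabla^2_{\tau,y,z}\phi_a(\mathbf u,\mathbf u)+\partial_z\phi_a .$$
Differentiating (b) gives $Q=(\partial_zP_a)R_3$ at $z=\zeta_a$. The Hessian of $\phi_a$ is $O_\infty(\varepsilon)$, and $\mathbf u=(1,V_0,0)+O_\infty(\varepsilon)$. By (2.2), the contribution of $\Phi_2$ to $Q$ is therefore $\varepsilon^2(\partial_z+\partial_V^2)\Phi_2+O_2(\varepsilon^3)$.

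Let $D_0=\partial_t+V_0\cdot\nabla_x$. When $\Phi_2=0$ we have $p_a=\zeta_0+\varepsilon p_1+\varepsilon^2p_2+O_2(\varepsilon^3)$, with
$$p_1=-\partial_V\varphi,\qquad p_2=-D_0\Phi_1-\tfrac12|\nabla_{y,z}\Phi_1|^2 .$$
Since $D_0\zeta_0=-h_0\Delta\psi_0$, we then have $Q=\varepsilon Q_1+\varepsilon^2Q_2+O_2(\varepsilon^3)$, where
$$
\begin{aligned}
Q_1&=(\zeta_0-z)\Delta\psi_0+(\partial_z+\partial_V^2)\varphi,\\
Q_2&=-\partial_Vp_2-(D_0+\nabla_{y,z}\Phi_1\cdot\nabla_{y,z})p_1-\nabla_y\varphi\cdot\nabla_x\zeta_0 .
\end{aligned}
$$
The profile $Q_1$ vanishes at $z=\zeta_0$. After evaluation at $z=\zeta_a$, the term of order $\varepsilon^2$ is thus $(Q_2+\zeta_c\partial_zQ_1)|_{z=\zeta_0}$.

This expression has no term independent of $b$. Its part linear in $b$ is a profile $\ell$ with spectrum in $\Xi$. By (2.4), its quadratic part is
$$q=\Big[\partial_V|\nabla_{y,z}\varphi|^2+\partial_V\varphi\,(\partial_V^4\varphi+\Delta_y\varphi)\Big]_{z=\zeta_0}.\tag{2.6}$$
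This is a divergence: $q=\nabla_y\cdot f_3$, with
$$f_3=\Big[V_0\Big(|\nabla_{y,z}\varphi|^2+\partial_V\varphi\,\partial_V^3\varphi-\tfrac12(\partial_V^2\varphi)^2-\tfrac12|\nabla_y\varphi|^2\Big)+\partial_V\varphi\,\nabla_y\varphi\Big]_{z=\zeta_0}.$$
We have obtained
$$R_3=-\varepsilon^2\big((\partial_z+\partial_V^2)\Phi_2|_{z=\zeta_0}+\ell+q\big)+O_2(\varepsilon^3).\tag{2.7}$$
In particular, (c) holds with $k=1$ for every admissible $\Phi_2$, including $\Phi_2=0$.

*Step 3. Choice of $\Phi_2$ for $k=2$.* Set
$$\Phi_2=\Phi_*+\frac{\cosh((z+1)|D|)}{\cosh(h_0|D|)}\,\mathfrak c,\qquad
\Phi_*=\frac{\sinh((z+1)|D|)}{|D|}f_2+\int_{-1}^z\frac{\sinh((z-z')|D|)}{|D|}f_1\,dz' .$$
The function $\Phi_*$ is a profile. Both brackets in (2.5) vanish for any $\mathfrak c(t,x,y)$ with compact spectrum. The bracket in (2.7) equals
$$\mathcal D(D)\mathfrak c-g_1-\nabla_y\cdot g_2,$$
where $g_1$ and $g_2$ are profiles with spectra in $\Xi$ and $\Xi+\Xi$. Here we used that the quadratic part of $f_2$ is also a divergence.

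The set $\Xi+\Xi$ may contain a neighborhood of the origin, where $\mathfrak m$ is singular. Let $\vartheta\in C_c^\infty(\mathbb R^d)$ be even and equal to $1$ on the unit ball, and take
$$\mathfrak c=\mathfrak m(D)g_1+(1-\vartheta(D/\varepsilon))\,\mathfrak m(D)\nabla_y\cdot g_2 .$$
The bracket in (2.7) becomes $-\vartheta(D/\varepsilon)\nabla_y\cdot g_2$. This is $O_2(\varepsilon)$, because the kernel of $\vartheta(D/\varepsilon)\nabla_y$ has $L^1$ norm $C\varepsilon$. So (c) holds with $k=2$, provided $\Phi_2$ is admissible.

*Step 4. Admissibility.* Only the term of $\mathfrak c$ containing $g_2$ needs an argument. Its contribution to $\partial^\alpha_{t,x}\Phi_2$ is a finite sum of terms $a(t,x)\,\mathfrak s(D)g$, with $a$ and $g$ as in the definition of a profile.

By (2.1), we may take the symbol $\mathfrak s$ supported in $\{\varepsilon\le|\xi|\le C\}$, with $|\partial_\xi^\gamma\mathfrak s|\lesssim|\xi|^{j-|\gamma|}$ and $j=-1$. After applying $\nabla_y$ or $\partial_z$, the same holds with $j=0$. These bounds are stable under differentiation in $(V,h,z)$ and in $y$.

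The piece of $\mathfrak s$ at dyadic frequency $\lambda\in[\varepsilon/2,C]$ has a kernel bounded by $C\lambda^{j+d}(1+\lambda|y|)^{-d-1}$. Summing over $\lambda$ gives
$$\|\mathfrak s(D)g\|_{L^\infty}\lesssim\varepsilon^{-1}\quad(j=-1),\qquad\|\mathfrak s(D)g\|_{L^\infty}\lesssim|\log\varepsilon|\quad(j=0).$$
This proves (2.2), except for the $L^2$ bound when $j=0$.

Let $\mathsf Q$ be a cube of side $1/\varepsilon$, and split $g$ into its restrictions to $3\mathsf Q$ and to the complement. By Plancherel's theorem, the first part contributes $\lesssim|\mathsf Q|^{1/2}$ in $L^2$. By the kernel bounds, the second contributes $\lesssim\sum_\lambda\varepsilon/\lambda\lesssim1$ pointwise on $\mathsf Q$.

The same holds for all derivatives in $(V,h,z)$. Sobolev's embedding in these parameters, on a compact box, gives
$$\int_{\mathsf Q}\sup_{V,h,z}|\mathfrak s(D)g|^2\,dy\lesssim\varepsilon^{-d}.$$
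We multiply by $\sup_{\varepsilon\mathsf Q}|a|^2$ and sum over a tiling by such cubes. Since $\sum\sup_{\varepsilon\mathsf Q}|a|^2\lesssim\|a\|_{H^2}^2$, this proves the $L^2$ bound. ∎

## 3. The relative energy estimate

Let $(\zeta_a,\phi_a)$ be as in Proposition 2.2, and let $(\zeta,u)$ be any solution of (1.4) on $[0,\tau_*]\subset[0,T/\varepsilon]$.

### 3.1. A divergence-free reference field

We have no bound on the exact pressure. To keep it out of the estimate, we replace $\nabla\phi_a$ by
$$v=(\partial_zA,-\nabla\cdot A),\qquad A=\chi(\varepsilon z)\int_\beta^z(\nabla\phi_a)_h\,dz',\tag{3.1}$$
where $\nabla\cdot A$ is the horizontal divergence. Then $\nabla\cdot v=0$. Since $A$ vanishes on the bottom, $v\cdot n_b=0$ there.

By (a), $A=\chi(\varepsilon z)(z+1)V_0+O_\infty(\varepsilon)$. The first term is $\varepsilon^{-1}$ times a function of $(\varepsilon\tau,\varepsilon y,\varepsilon z)$ with bounded derivatives. Hence
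$$|v|\lesssim1,\qquad|\nabla_{\tau,y,z}v|\lesssim\varepsilon\qquad\text{for all }z\ge\beta.\tag{3.2}$$
For $z\le z_1$, differentiating under the integral gives
$$v-\nabla\phi_a=-\Big(R_2+\int_\beta^zR_1\,dz'\Big)e_z=O_2(\varepsilon^{k+1}).\tag{3.3}$$

Set $F=D_vv+\nabla p_a$ and $K=D_vP_a=D_vp_a-v_z$. If $v$ is replaced by $\nabla\phi_a$, then $F$ vanishes and $K$ becomes $-Q$. By (2.3), (3.2) and (3.3),
$$|F|+|\partial_zK|\lesssim\varepsilon\ \text{ for all }z\ge\beta,\qquad F=O_2(\varepsilon^{k+1}),\qquad K|_{z=\zeta_a}=O_2(\varepsilon^{k+1}).\tag{3.4}$$

### 3.2. The estimate

Let $w=u-v$ and $\eta=\zeta-\zeta_a$. Write $\int_\Lambda f=\int_{\mathbb R^d}\int_{\zeta_a}^{\zeta}f\,dz\,dy$ for the signed integral between the two surfaces, and define
$$\mathcal H=\frac12\int_\Omega|w|^2-\int_\Lambda P_a .$$
By (b) and $\partial_zP_a=-1+O_\infty(\varepsilon)$, we have $\mathcal H\simeq\|w\|_{L^2}^2+\|\eta\|_{L^2}^2$. Since $z_1\ge\zeta_a+1$,
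$$|\Omega\cap\{z>z_1\}|\le\|\eta\|_{L^2}^2.\tag{3.5}$$
We compare $v$ with $\nabla\phi^{2s}$ by (a) and (3.3) below $z_1$, and by (3.2) and (3.5) above $z_1$. This gives
$$\varepsilon^{d/2}\mathcal H^{1/2}+\varepsilon^2\simeq\mathcal E_\mu+\varepsilon^2.\tag{3.6}$$

**Proposition 3.1.** *On $[0,\tau_*]$ we have $\mathcal H^{1/2}\lesssim\mathcal H(0)^{1/2}+\varepsilon^{k-d/2}$, with a constant independent of the solution.*

*Proof.* The field $w$ is divergence free, is tangent to the bottom, and solves
$$D_uw+w\cdot\nabla v+\nabla(P-P_a)=-F.\tag{3.7}$$
Since $\Omega$ is transported by $u$ and $\underline P=0$,
$$\frac d{d\tau}\frac12\int_\Omega|w|^2=-\int_\Omega w\cdot(w\cdot\nabla v+F)+\int_{\mathbb R^d}(P_a\,w\cdot n)|_{z=\zeta}.$$
For a smooth function $\theta$, the kinematic condition and the divergence theorem applied to $\theta v$ give
$$\frac d{d\tau}\int_\Lambda\theta=\int_\Lambda D_v\theta+\int_{\mathbb R^d}(\theta\,w\cdot n)|_{z=\zeta}-\int_{\mathbb R^d}\big(\theta\,(\partial_\tau\zeta_a-v\cdot n_a)\big)|_{z=\zeta_a}.\tag{3.8}$$
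Take $\theta=P_a$ and subtract. The terms at $z=\zeta$ cancel, and the term at $z=\zeta_a$ vanishes by (b). Hence
$$\mathcal H'=-\int_\Omega w\cdot(w\cdot\nabla v+F)-\int_\Lambda K .$$
By (3.2), (3.4) and (3.5), $\mathcal H'\lesssim\varepsilon\mathcal H+\varepsilon^{k+1-d/2}\mathcal H^{1/2}$. We conclude by Gronwall's lemma, since $\tau_*\le T/\varepsilon$. ∎

### 3.3. Proof of Theorem 1.2

Part (ii) follows from Proposition 3.1 and (3.6). For part (i) we need an elliptic estimate.

**Lemma 3.2.** *Suppose that $(\zeta,\psi)$ satisfies (1.3), with the ansatz taken at some fixed time. Then its potential satisfies $\|\nabla(\phi-\phi^{2s})\|_{H^m(\Omega)}\lesssim\varepsilon^{2-d/2}$ for all $m$.*

*Proof.* In the variable $y$, the differences in (1.3) are $\lesssim\varepsilon^{2-d/2}\le\varepsilon$ in every $H^m$. The domains $\Omega$ are therefore uniformly smooth strips. The trace of $\phi-\phi^{2s}$ on the surface is
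$$\theta=\Psi-\varepsilon^{-1}\psi^{2s}-\varepsilon\big(\Phi_1|_{z=\zeta}-\Phi_1|_{z=\zeta_0}\big),$$
so $\|\nabla\theta\|_{H^m}\lesssim\varepsilon^{2-d/2}$.

The function $\phi-\phi^{2s}-\theta$ vanishes on the surface. Its Laplacian is $-R_1-\Delta\theta$, and its derivative along $n_b$ on the bottom is $-R_2+\nabla\beta\cdot\nabla\theta$. Here $R_1$ and $R_2$ are the residuals for $k=1$. Poincaré's inequality and elliptic regularity give the claim. ∎

We apply the lemma to the ansatz itself. We have $\varepsilon E^1_\mu=\partial_\tau\zeta^{2s}-n\cdot\nabla\phi|_{z=\zeta^{2s}}$. Replacing $\phi$ by $\phi^{2s}$, and then $\zeta^{2s}$ by $\zeta_a$, changes this by $O(\varepsilon^{2-d/2})$ in $L^2(dy)$ and turns it into $R_3=O_2(\varepsilon^2)$. Hence $\|E^1_\mu\|_{L^2(dx)}\lesssim\varepsilon$. ∎

## 4. High-order estimates for exact solutions

We flatten $\Omega$ onto $S=\mathbb R^d\times(-1,0)$ by
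$$z=\rho(\tau,y,r)=\zeta+r(\zeta-\beta).$$
A function and its pullback carry the same name. We write $\partial=(\partial_y,\partial_r)$ for derivatives on $S$, and keep $\nabla$, $\partial_z$ and $D_u$ for physical derivatives.

Let $\mathfrak a=-\partial_zP|_{z=\zeta}$ be the Taylor coefficient, and set
$$\mathcal B=\varepsilon+\|\nabla\zeta\|_{W^{3,\infty}}+\|\nabla^2\Psi\|_{W^{3,\infty}},\qquad\mathcal N=\|u\|_{H^N(S)}+\|\zeta\|_{H^N(\mathbb R^d)}.$$

**Proposition 4.1.** *Let $N\ge5$ and $M\ge1$. There are $c,C>0$, depending only on $N$, $M$ and $b$, with the following property. Suppose that a solution of (1.4) satisfies*
$$\|\zeta\|_{L^\infty}+\|\nabla\Psi\|_{L^\infty}\le M,\qquad\zeta-\beta\ge1/M,\qquad\mathcal B\le c$$
*on $[0,\tau_*]$. Then, on this interval, $\mathfrak a\ge\frac12$ and*
$$\mathcal N(\tau)\le C\,\mathcal N(0)\exp\Big(C\int_0^\tau\mathcal B\Big).$$

*Proof.* We use Moser's product, commutator and composition estimates on $S$ and on $\mathbb R^d$. The first of these reads
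$$\Big\|\prod_i\partial^{\gamma_i}f_i\Big\|_{L^2}\lesssim\sum_i\|f_i\|_{H^m}\prod_{j\ne i}\|f_j\|_{L^\infty}\qquad\text{if }\sum_i|\gamma_i|\le m.\tag{4.1}$$

*Step 1. Pointwise bounds.* For $j\in\{2,3\}$ and $f$ decaying at infinity,
$$\|f\|_{C^{j,1/2}(\Omega)}\lesssim\|\Delta f\|_{C^{j-2,1/2}}+\|\underline f\|_{C^{j,1/2}}+\|n_b\cdot\nabla f|_{z=\beta}\|_{C^{j-1,1/2}}.\tag{4.2}$$
Indeed, the maximum principle with the barrier $C-(z+2)^2$ bounds $\|f\|_{L^\infty}$, and the local Schauder estimates [GT, Chapter 6] hold uniformly along the strip.

Apply (4.2) with $j=3$ to $\phi-\Psi$, whose three data are $-\Delta\Psi$, $0$ and $\nabla\beta\cdot\nabla\Psi$. This gives $|u|\lesssim1$ and
$$\|u_z\|_{C^{2,1/2}}+\|\nabla u\|_{C^{1,1/2}}+\|\partial_\tau\zeta\|_{C^{2,1/2}}\lesssim\mathcal B .$$
Taking the divergence of Euler's equation, and applying $D_u$ to the bottom condition, we find
$$\Delta p=-|\nabla u|^2,\qquad\underline p=\zeta,\qquad n_b\cdot\nabla p|_{z=\beta}=-\nabla^2\beta(u_h,u_h).\tag{4.3}$$
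Applied to $p-\zeta$, estimate (4.2) gives $\|\nabla p\|_{C^{2,1/2}}\lesssim\mathcal B$. Euler's equation then gives $\|\partial_\tau u\|_{C^{1,1/2}}\lesssim\mathcal B$.

Finally, differentiate (4.3) in time at fixed $(y,z)$. The trace of $\partial_\tau p$ is $\mathfrak a\,\partial_\tau\zeta$, so (4.2) with $j=2$ gives $\|\partial_\tau p\|_{C^{2,1/2}}\lesssim\mathcal B$. Since $\mathfrak a=1-\partial_zp|_{z=\zeta}$, we obtain
$$|\mathfrak a-1|+|\nabla_{\tau,y}\mathfrak a|\lesssim\mathcal B.\tag{4.4}$$

*Step 2. The pressure and the vertical derivatives.* Let $\mathbf M$ be a smooth function of $\partial\rho$. We claim that, for $|\gamma|\le N-1$,
$$\|[\partial^\gamma,\mathbf M]f\|_{L^2}\lesssim\mathcal B\|f\|_{H^{N-2}}+\mathcal N\|f\|_{L^\infty}.\tag{4.5}$$
Let $\mathbf M^0$ be the value of $\mathbf M$ for $\zeta=0$. All derivatives of $\mathbf M^0$ of positive order are $O(\varepsilon)$. The difference $\mathbf M-\mathbf M^0$ is $O(\mathcal N)$ in $H^{N-1}$ and has gradient $O(\mathcal B)$ in $L^\infty$. So (4.5) follows from Moser's commutator estimate.

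On $S$, problem (4.3) has the form $\partial\cdot(\mathbf A\partial p)=f$, with conormal datum $g$ at $r=-1$. The matrix $\mathbf A$ is a uniformly elliptic smooth function of $\partial\rho$. By (4.1), $\|f\|_{H^{N-1}}+\|g\|_{H^{N-1}}\lesssim\mathcal N$.

Apply $\partial_y^\gamma$ with $|\gamma|\le N-1$, and test against $\partial_y^\gamma(p-\zeta)$, which vanishes at $r=0$. With (4.5), this gives
$$\|\partial\,\partial_y^\gamma p\|_{L^2}\lesssim\mathcal N+\mathcal B\|p\|_{H^N}.$$
The remaining derivatives obey the same bound. This follows by induction on the number of $r$-derivatives, solving the differentiated equation for its $\partial_r^2$ term and using (4.5). Poincaré's inequality bounds $\|p\|_{L^2}$. For $c$ small we conclude that
$$\|p\|_{H^N(S)}\lesssim\mathcal N.\tag{4.6}$$

Since $u$ is free of divergence and curl,
$$(1+|\partial_y\rho|^2)\,\partial_zu_z=-\partial_y\cdot u_h+\partial_y\rho\cdot\partial_yu_z,\qquad\partial_zu_h=\partial_yu_z-\partial_y\rho\,\partial_zu_z .$$
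Thus $\partial_ru=\mathbf M\,\partial_yu$ with $\mathbf M$ as in (4.5). The same induction, followed by interpolation in $y$, gives
$$\|u\|_{H^N(S)}\lesssim\|u\|_{L^2}+\sum_{|\alpha|=N}\|\partial_y^\alpha u\|_{L^2}+\mathcal B\mathcal N.\tag{4.7}$$

*Step 3. The differentiated system.* Let $X=(u,\partial u,\partial p,\zeta,\nabla\zeta,\partial_\tau\zeta)$. Steps 1 and 2, together with $\partial_\tau\zeta=\underline u\cdot n$, give
$$\|X\|_{L^\infty}\lesssim1,\qquad\|\partial_yX\|_{L^\infty}\lesssim\mathcal B,\qquad\|X\|_{H^{N-1}}\lesssim\mathcal N .$$
On $S$, Euler's equation has the form $\partial_\tau u+\mathcal F=0$, and the divergence constraint has the form $\mathcal F=0$. In each case $\mathcal F$ is a smooth function of $(r,\beta,\nabla\beta,X)$ that vanishes at $X=0$. We claim that, for $|\alpha|=N$,
$$\|\partial_y^\alpha\mathcal F-\partial_X\mathcal F\cdot\partial_y^\alpha X\|_{L^2}\lesssim\mathcal B\mathcal N.\tag{4.8}$$

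The chain rule produces two kinds of terms on the left.

- At least one derivative falls on $(\beta,\nabla\beta)$. This gives a factor $\varepsilon$ and leaves at most $N-1$ derivatives on $X$. By (4.1), or by the vanishing at $X=0$ if none is left, the term is $\lesssim\varepsilon\mathcal N$.
- All derivatives fall on $X$, and they are shared between at least two factors. We apply (4.1) to $\partial_yX$ with $m=N-2$, and the term is $\lesssim\mathcal B\mathcal N$.

This proves (4.8). The same argument applies on $\mathbb R^d$ to the kinematic condition, with $X=(\underline u,\nabla\zeta)$.

Introduce the good unknowns
$$\dot\zeta=\partial_y^\alpha\zeta,\qquad\dot\rho=(1+r)\dot\zeta,\qquad\dot u=\partial_y^\alpha u-\dot\rho\,\partial_zu,\qquad\dot p=\partial_y^\alpha p-\dot\rho\,\partial_zp .$$
If $\mathsf d$ is a physical derivative in space or time, the linearization of $\mathsf df$ in the direction $(\delta f,\delta\rho)$ is
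$$\mathsf d(\delta f-\delta\rho\,\partial_zf)+\delta\rho\,\partial_z\mathsf df .$$
When we insert this in (4.8), the terms carrying a factor $\dot\rho$ add up to $\dot\rho\,\partial_z$ of the equation, which is zero. Therefore
$$
\begin{gathered}
D_u\dot u+\nabla\dot p=e_1,\qquad\nabla\cdot\dot u=e_2\qquad\text{in }\Omega,\\
(\partial_\tau+\underline u_h\cdot\nabla)\dot\zeta-\dot u\cdot n=e_3,\qquad\dot p=\mathfrak a\dot\zeta\qquad\text{at }z=\zeta,
\end{gathered}
$$
with $\|(e_1,e_2,e_3)\|_{L^2}\lesssim\mathcal B\mathcal N$. We have included $\dot u\cdot\nabla u$ in $e_1$ and $\dot\zeta\,\partial_zu\cdot n$ in $e_3$.

On the bottom, $\dot\rho=0$ and $\dot u\cdot n_b=-[\partial_y^\alpha,n_b]\cdot u$. The trace theorem and (4.6) give
$$\|\dot u\cdot n_b|_{z=\beta}\|_{H^{1/2}}\lesssim\varepsilon\mathcal N,\qquad\|\dot p|_{z=\beta}\|_{H^{-1/2}}+\|\dot p\|_{L^2(\Omega)}\lesssim\mathcal N .$$

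*Step 4. Conclusion.* Multiply the first equation by $\dot u$ and integrate by parts:
$$
\begin{aligned}
\frac12\frac d{d\tau}\Big(\int_\Omega|\dot u|^2+\int_{\mathbb R^d}\mathfrak a\dot\zeta^2\Big)
={}&\int_\Omega(\dot u\cdot e_1+\dot p\,e_2)+\int_{\mathbb R^d}(\dot p\,\dot u\cdot n_b)|_{z=\beta}\\
&+\int_{\mathbb R^d}\Big(\mathfrak a\dot\zeta e_3+\tfrac12\big(\partial_\tau\mathfrak a+\nabla\cdot(\mathfrak a\underline u_h)\big)\dot\zeta^2\Big).
\end{aligned}
$$
By Step 3 and (4.4), the right-hand side is $\lesssim\mathcal B\mathcal N^2$.

Sum over $|\alpha|=N$ and add the conserved energy $\frac12\int_\Omega|u|^2+\frac12\int\zeta^2$. By (4.4) and (4.7), the total is equivalent to $\mathcal N^2$ when $c$ is small. Gronwall's lemma completes the proof. ∎

## 5. Proof of the convergence result

### 5.1. Structure of the proof

We combine Propositions 3.1 and 4.1 in a bootstrap argument, with two further ingredients. The first is the Cauchy theory at fixed $\varepsilon$.

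**Theorem 5.1** ([ABZ1] and [dP, Theorems 1.1 and 1.4]). *Consider data in $H^\infty$ with $\inf(\zeta-\beta)>0$ and $\inf\mathfrak a>0$. Then (1.4) has a unique maximal solution $(\zeta,\Psi)\in C([0,\tau_{\max});H^\infty)$. If $\tau_{\max}<\infty$, one of the quantities*
$$1/\inf(\zeta-\beta),\qquad1/\inf\mathfrak a,\qquad\|(\zeta,\Psi,\underline u)\|_{H^4}$$
*is unbounded on $[0,\tau_{\max})$.*

These references work in $H^s$. The lifespan is the same for all large $s$, because the blow-up criterion does not depend on $s$.

The second ingredient is proved in the appendix.

**Lemma 5.2.** *Let $d=2$. For every bounded interval $I$, and uniformly for $h$ in a compact subset of $(0,\infty)$,*
$$\|e^{i\tau\sigma(D,h)}f\|_{L^2(I;L^\infty)}\lesssim|I|^{1/3}\|f\|_{H^2}.$$

### 5.2. Proof of Theorem 1.3

Take $k=2$ in Proposition 2.2, and set
$$\eta=\zeta-\zeta_a,\qquad U=\nabla(\Psi-\Psi_a),\qquad W=u-\nabla\phi_a .$$
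Fix $m\ge10$, $0<\delta\le1/24$ and an integer $N\ge2m/\delta$. Let $\nu=\varepsilon^{2-d/2-\delta}$.

*Step 1. The bootstrap hypothesis.* By (1.3), (a), Lemma 3.2 and (3.6), the data satisfy
$$\|(\eta,U)(0)\|_{W^{4,\infty}}\lesssim\varepsilon,\qquad\mathcal H(0)^{1/2}\lesssim\varepsilon^{2-d/2},\qquad\mathcal N(0)\lesssim\varepsilon^{-d/2}.$$
Since $\nabla\zeta_a$ and $\nabla^2\Psi_a$ are $O_\infty(\varepsilon)$,
$$\mathcal B\lesssim\varepsilon+\|\nabla(\eta,U)\|_{W^{3,\infty}}.$$
The bound $|\mathfrak a-1|\lesssim\mathcal B$ used only the elliptic problems at a fixed time. Hence $\mathfrak a\ge\frac12$ initially, and Theorem 5.1 applies.

Let $\tau_*<\tau_{\max}$ with $\tau_*\le T/\varepsilon$, and suppose that
$$\sup_{[0,\tau_*]}\|(\eta,U)\|_{W^{4,\infty}}\le\varepsilon^{1/2},\qquad\int_0^{\tau_*}\|\nabla(\eta,U)\|_{W^{3,\infty}}\,d\tau\le1.\tag{5.1}$$
We shall show that both bounds then hold with an extra factor $\frac12$.

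*Step 2. Interpolation.* Under (5.1), Proposition 4.1 applies and $\int_0^{\tau_*}\mathcal B\lesssim1$. Thus $\mathcal N\lesssim\varepsilon^{-d/2}$. By (a) and Moser's composition estimate, $\zeta_a$ and the pullback of $\nabla\phi_a$ obey the same bound in $H^N$.

On the other hand, Proposition 3.1 and (3.3) give $\|W\|_{L^2}+\|\eta\|_{L^2}\lesssim\varepsilon^{2-d/2}$. Interpolating,
$$\|W\|_{H^m(S)}+\|\eta\|_{H^m}\lesssim\varepsilon^{2-d/2-2m/N}\le\nu.\tag{5.2}$$
Let $u^a=\nabla\phi_a|_{z=\zeta_a}$. Then
$$
\begin{gathered}
\underline u-u^a=\underline W+\eta\int_0^1\partial_z\nabla\phi_a|_{z=\zeta_a+s\eta}\,ds,\\
U=(\underline u-u^a)_h+(\underline u-u^a)_z\nabla\zeta+u^a_z\nabla\eta .
\end{gathered}\tag{5.3}
$$
Hence
$$\|U\|_{H^{m-1}}\lesssim\nu.\tag{5.4}$$
Since $\nu\le\varepsilon^{1-\delta}$, this improves the first bound in (5.1).

The integral in (5.1) is $\lesssim\nu/\varepsilon$. For $d=1$ this equals $\varepsilon^{1/2-\delta}$, which improves the second bound. For $d=2$ it equals $\varepsilon^{-\delta}$, which does not. Steps 3 to 5 treat $d=2$, where $\nu=\varepsilon^{1-\delta}$.

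*Step 3. A linear system for the error.* The exact solution satisfies
$$\partial_\tau\zeta=\underline u_z-\underline u_h\cdot\nabla\zeta,\qquad\partial_\tau\Psi=-\zeta-\tfrac12|\underline u|^2+\underline u_z\,\partial_\tau\zeta .$$
The triple $(\zeta_a,\Psi_a,u^a)$ satisfies the first equation up to $R_3$, and the second exactly, by (b). We subtract the two systems and take the gradient of the second equation, using that $U$ is curl free.

Write $f\approx g$ if $\|f-g\|_{H^7}\lesssim\nu^2$. With (5.3) and $u^a=(V_0,0)+O_\infty(\varepsilon)$, we obtain
$$(\partial_\tau+V_0\cdot\nabla)\eta\approx\underline W_z,\qquad(\partial_\tau+V_0\cdot\nabla)U\approx-\nabla\eta,\qquad U\approx\underline W_h.\tag{5.5}$$
Next, $W$ is curl free, $\nabla\cdot W=-R_1$, and $W\cdot n_b=-R_2$ on the bottom. Since $\partial_r\rho=h_0+\eta+O_\infty(\varepsilon)$ and $\partial_y\rho=(1+r)\nabla\eta+O_\infty(\varepsilon)$, these relations read on $S$
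$$\partial_rW_h\approx h_0\,\partial_yW_z,\qquad\partial_rW_z\approx-h_0\,\partial_y\cdot W_h,\qquad W_z|_{r=-1}\approx0.\tag{5.6}$$

We have discarded two kinds of terms. The residuals are $O(\varepsilon^2)$ in every $H^s$. Every other term is a product, differentiated at most once. It has one factor that is $O(\nu)$ in $H^9$, and another that is either $O(\nu)$ in $H^9$ or $O_\infty(\varepsilon)$.

*Step 4. Freezing the coefficients.* Let $L=\varepsilon^{-1/2}$, and let $I\subset[0,\tau_*]$ be an interval of length at most $L$. Take a smooth, compactly supported partition of unity $\omega_j=\omega(\cdot/L-j)$, $j\in\mathbb Z^2$. Set
$$(\eta^j,U^j,W^j)=\omega_j(\eta,U,W).$$
On $I\times\operatorname{supp}\omega_j$, the pair $(V_0,h_0)$ differs from one of its values $(V_j,h_j)$ by $O(\varepsilon L)=O(1/L)$, with all derivatives. The derivatives of $\omega_j$ are also $O(1/L)$, and $\nu\le1/L$.

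Therefore $(\eta^j,U^j,W^j)$ solves (5.5) and (5.6) with the constant coefficients $(V_j,h_j)$, up to errors whose $H^7$ norms are at most $\epsilon_j(\tau)$, where
$$\sum_j\epsilon_j(\tau)^2\lesssim(\nu/L)^2.\tag{5.7}$$
Since $\operatorname{curl}U=0$, we may also assume that $\|\operatorname{curl}U^j\|_{H^7}\le\epsilon_j$.

We now eliminate $W^j$. Take the Fourier transform in $y$ and consider
$$\frac{\cosh(h_j|\xi|(r+1))}{\cosh(h_j|\xi|)}\,\widehat{W^j_z}+\frac{\sinh(h_j|\xi|(r+1))}{\cosh(h_j|\xi|)}\,\frac{i\xi}{|\xi|}\cdot\widehat{W^j_h}.$$
By the frozen form of (5.6), its $r$-derivative and its value at $r=-1$ consist only of error terms, with coefficients bounded by $1$. Integrating in $r$ gives
$$\|\underline W^j_z+\mathcal T_j\nabla\cdot\underline W^j_h\|_{H^7}\lesssim\epsilon_j,\qquad\mathcal T_j=\frac{\tanh(h_j|D|)}{|D|}.$$
Set $Z^j=\eta^j+i\,\mathcal T_j^{1/2}|D|^{-1}\nabla\cdot U^j$. Since $\mathcal T_j^{1/2}|D|=\sigma(D,h_j)$, the frozen form of (5.5) gives
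$$\big\|\big(\partial_\tau+V_j\cdot\nabla-i\sigma(D,h_j)\big)Z^j\big\|_{H^7}\lesssim\epsilon_j.\tag{5.8}$$

*Step 5. Dispersion.* We have $\eta^j=\operatorname{Re}Z^j$. The gradient part of $U^j$ is $-\operatorname{Im}\big(\nabla|D|^{-1}\mathcal T_j^{-1/2}Z^j\big)$, and this multiplier has order $\frac12$. The gradient of the divergence-free part of $U^j$ is bounded in $W^{3,\infty}$ by $C\|\operatorname{curl}U^j\|_{H^5}$.

The drift $V_j\cdot\nabla$ generates translations, which preserve sup norms. Let $\tau_0=\min I$. Lemma 5.2, (5.8) and Duhamel's formula give
$$\|\nabla(\eta^j,U^j)\|_{L^2(I;W^{3,\infty})}\lesssim L^{1/3}\Big(\|Z^j(\tau_0)\|_{H^7}+\int_I\epsilon_j\Big)+\|\epsilon_j\|_{L^2(I)}.$$
We square and sum over $j$, using (5.2), (5.4), (5.7) and the bounded overlap of the $\omega_j$. The result is
$$\|\nabla(\eta,U)\|_{L^2(I;W^{3,\infty})}\lesssim L^{1/3}\nu .$$
The interval $[0,\tau_*]$ is covered by $O(1/(\varepsilon L))$ such intervals. By the Cauchy–Schwarz inequality on each of them,
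$$\int_0^{\tau_*}\|\nabla(\eta,U)\|_{W^{3,\infty}}\,d\tau\lesssim\frac{L^{5/6}\nu}{\varepsilon L}=\varepsilon^{1/12-\delta}\le\varepsilon^{1/24}.$$
This improves the second bound in (5.1).

*Step 6. Conclusion.* By continuity, (5.1) holds for every $\tau_*<\tau_{\max}$ with $\tau_*\le T/\varepsilon$. On these intervals the depth and $\mathfrak a$ are bounded below, and $\mathcal N\lesssim\varepsilon^{-d/2}$. This bounds $(\zeta,\nabla\Psi,\underline u)$ in $H^4$ at fixed $\varepsilon$. The equation for $\partial_\tau\Psi$ then bounds $\|\Psi\|_{L^2}$. By Theorem 5.1, $\tau_{\max}>T/\varepsilon$.

Proposition 3.1 and (3.6) give $\mathcal E_\mu\lesssim\varepsilon^2=\mu$. Finally, (5.2), (5.4) and (a) bound the error in $H^{m-1}_\mu$ by $C\varepsilon^{d/2}\nu=C\mu^{1-\delta/2}$. Since $m\geq 10$ and $\delta\in(0,1/24]$ are arbitrary, the theorem follows. ∎

## 6. A second-harmonic resonance: proof of Theorem 1.4

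*Step 1. The flow.* Let $s=\frac12\tanh2$ and $\bar V=\sqrt s$, so that $s<\tanh1$. Take $\zeta_0(0)=0$, and take $\psi_0(0)\in C_c^\infty$ equal to $\bar Vx_1$ near the origin, with $|\partial_1\psi_0(0)|\le\bar V$.

The shallow water system is symmetrizable hyperbolic, so (1.2) has a smooth solution for small $T$. Since $\Xi=\{\pm e_1\}$ and $s<\tanh 1$, Assumptions 1.1 hold if $T$ is small enough. By finite speed of propagation, we may also assume that $(V_0,h_0)=(\bar Ve_1,1)$ on $[0,T]\times B$ for some ball $B$. On this set, $\mathcal D(2e_1,V_0,h_0)=0$.

*Step 2. The resonant residual.* For $x\in B$, (2.4) gives
$$\varphi=A_0(\cosh z+s\sinh z)\sin y_1,\qquad A_0=\frac{\bar V}{\sinh1-s\cosh1}>0 .$$
There $f_1=\ell=0$, because each of their terms contains a derivative of $(V_0,h_0)$. Let $A_1=A_0(\cosh1-s\sinh1)>0$. From the definition of $f_2$ and from (2.6),
$$f_2=-A_1\sin2y_1,\qquad q=-\tfrac32\bar VA_0^2(1-s^2)\sin2y_1 .$$

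Choose a profile $\Phi_2$ that equals $-\frac{A_1}{2\cosh2}\sinh(2z)\sin2y_1$ for $x\in B$. Steps 1 and 2 of the proof of Proposition 2.2 apply to it, and so does Section 3, with $k=1$.

Over $B$, both brackets in (2.5) vanish. Hence $v-\nabla\phi_a$ and $F$ are $O_2(\varepsilon^3)$ there. By (2.7), over $B$,
$$\partial_\tau\zeta_a-v\cdot n_a|_{z=\zeta_a}=\varepsilon^2A_2\sin2y_1+O_2(\varepsilon^3),\qquad A_2=\frac{A_1}{\cosh2}+\tfrac32\bar VA_0^2(1-s^2)>0.\tag{6.1}$$

*Step 3. Testing against a free wave.* The function $\varpi=\cosh(2(z+1))\cos2y_1$ is harmonic and satisfies $\partial_z\varpi|_{z=-1}=0$. Over $B$, the resonance gives $(\partial_z+\partial_V^2)\varpi|_{z=0}=0$.

Fix a nonzero function $0\le g(t,x)\in C_c^\infty((0,T)\times B)$, and define
$$\theta=-\chi(z)\,g\,\partial_V\varpi,\qquad\Theta=(\partial_zA',-\nabla\cdot A'),\qquad A'=\chi(z)\,g\int_\beta^z\nabla_y\varpi\,dz' .$$
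As in (3.1), $\Theta$ is divergence free and tangent to the bottom. For $z\le z_1$ it equals $g\nabla\varpi+O_\infty(\varepsilon)$.

Consider any solution on $[0,T/\varepsilon]$. Test (3.7) against $\Theta$, add (3.8), and integrate in time. The divergence theorem turns the terms at $z=\zeta$ into volume integrals, and we obtain
$$
\begin{aligned}
\iint\big(\theta\,(\partial_\tau\zeta_a-v\cdot n_a)\big)|_{z=\zeta_a}\,dy\,d\tau
=\int\Big[&\int_\Omega w\cdot(D_v\Theta+\nabla\theta)+\int_\Lambda(D_v\theta+\Theta\cdot\nabla P_a)\\
&+\int_\Omega\big(w\cdot(w\cdot\nabla\Theta)-(w\cdot\nabla v+F)\cdot\Theta\big)\Big]d\tau .
\end{aligned}
$$
We have $\theta|_{z=\zeta_a}=2\bar V\cosh(2)\,g\sin2y_1+O(\varepsilon)$. By (6.1), the left-hand side is $\gtrsim\varepsilon^{-1}\varepsilon^{2-d}$.

On the right-hand side, the linear terms cancel at leading order. For $z\le z_1$,
$$D_v\Theta+\nabla\theta=O(\varepsilon),$$
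$$D_v\theta+\Theta\cdot\nabla P_a=-g(\partial_V^2+\partial_z)\varpi+O(\varepsilon)=O(\varepsilon+|z-\zeta_a|).$$
For $z>z_1$ all coefficients are bounded, and we use (3.5). Since the test functions are supported in $\{|y|\lesssim1/\varepsilon\}$, we conclude that
$$\varepsilon^{2-d}\lesssim\sup_\tau\big(\varepsilon^{1-d/2}\mathcal H^{1/2}+\mathcal H\big)+\varepsilon^{3-d}.$$
Hence $\sup_\tau\varepsilon^{d/2}\mathcal H^{1/2}\gtrsim\varepsilon$. By (3.6), $\sup_{[0,T]}\mathcal E_\mu\gtrsim\varepsilon$. ∎

## Appendix A. Proof of Lemma 5.2

Up to a constant, the kernel of $e^{i\tau\sigma(D,h)}\langle D\rangle^{-4}$ on $\mathbb R^2$ is
$$\mathcal K(\tau,y)=\int_0^\infty J_0(|y|\varrho)\,e^{i\tau\sigma(\varrho)}\langle\varrho\rangle^{-4}\varrho\,d\varrho .$$
The Bessel function satisfies $|J_0(s)|\lesssim\langle s\rangle^{-1/2}$, so $|\mathcal K|\lesssim\langle y\rangle^{-1/2}$.

The function $\sigma(\varrho)=\sqrt{\varrho\tanh(h\varrho)}$ is smooth on $[0,\infty)$, with $\sigma'\gtrsim\langle\varrho\rangle^{-1/2}$ and $|\sigma''|\lesssim1$. Since $J_0$ and $J_0'$ are bounded, one integration by parts gives $|\mathcal K|\lesssim\langle y\rangle/|\tau|$.

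The two bounds together give $|\mathcal K|\lesssim|\tau|^{-1/3}$. By Young's inequality in time, convolution with $\mathcal K$ maps $L^2(I;L^1)$ to $L^2(I;L^\infty)$ with norm $\lesssim|I|^{2/3}$. The lemma follows by the $TT^*$ argument. ∎
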